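# A short proof of the minimax rates for sparsity testing in linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier and Verzelen determined the minimax separation distance for testing sparsity in linear regression with standard Gaussian design and known noise level. We give a short, self-contained proof of their lower and upper bounds. The lower bounds come from one second-moment computation and one Lagrange interpolation formula. The upper bounds come from a coupling with the Gaussian sequence model, valid for every signal and every pilot estimate, and from one elementary inequality. The same proof gives the sharp rate in an intermediate range where their two theorems do not match.

## 1. Results

We observe $(X,Y)$ with $Y=X\theta+\sigma\varepsilon$, where $X\in\mathbb R^{n\times p}$ and $\varepsilon\in\mathbb R^n$ have independent $N(0,1)$ entries. The noise level is known, so we rescale to $\sigma=1$.

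Fix $0\le k<p$. Write $\|v\|$ for the Euclidean norm and $|v|_{(i)}$ for the $i$-th largest absolute entry of $v$. The distance $d(v)$ from $v$ to the $k$-sparse vectors satisfies $d(v)^2=\sum_{i>k}|v|_{(i)}^2$. For $1\le\Delta\le p-k$ we test
$$H_0:\ \|\theta\|_0\le k\qquad\text{against}\qquad H_1(\rho):\ \|\theta\|_0\le k+\Delta,\quad d(\theta)\ge\rho .$$
The risk of a test is the sum of its two worst-case error probabilities. Let $\rho^*=\rho^*_\gamma[k,\Delta]$ be the infimum of the $\rho$ for which some test has risk at most $\gamma$. Put
$$\psi(x)=x\log\Big(1+\frac{\sqrt p}{x}\Big),\qquad \psi(0)=0,\qquad \Phi=\frac{\Delta\log^2(1+\sqrt{k/\Delta})}{n\log p}.$$
The function $\psi$ is increasing. Constants hidden in $\lesssim,\gtrsim,\asymp$ are absolute unless a dependence is indicated.

**Theorem A (lower bounds).** Let $p\ge2n$, $k\le n$ and $\gamma\le1/3$. Then
$$\rho^{*2}\gtrsim\min\Big\{\frac1{\sqrt n}+\frac{\psi(k)}n,\ \frac{\psi(\Delta)}n\Big\},\tag{A1}$$
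$$\rho^{*2}\gtrsim\frac{k\wedge\Delta}{n}\log\Big(1+\frac{\sqrt p}{k}\Big)\,e^{\psi(k)/(16n)}\qquad\text{if }k\ge1,\tag{A2}$$
$$\rho^{*2}\gtrsim\Phi\qquad\text{if }k>\sqrt p.\tag{A3}$$
For $k\ge n$ one has $\rho^*=\infty$.

**Theorem B (upper bounds).** There is an absolute constant $c_0>0$ with the following property. Let $p\ge3$, $\delta\in(0,1)$ and $(k\vee1)\log(p/\delta)\le c_0n$. The test of Section 4.1, which is tuned only by $n,p,k,\delta$, has type I error at most $\delta$. For every $\Delta$ and every $\varsigma>0$, it has type II error at most $\delta$ at each $(k+\Delta)$-sparse $\theta$ satisfying either
$$d(\theta)^2\ge C_\delta\min\Big\{\frac{\Delta\log p}{n},\ \frac1{\sqrt n}+\frac{k\log p}{n}\Big\}\tag{B1}$$
or
$$k\ge p^{1/2+\varsigma}\quad\text{and}\quad d(\theta)^2\ge C_{\delta,\varsigma}\,\Phi.\tag{B2}$$

**Corollary.** Let $\gamma\le1/3$, $p\ge 2n\vee n^{1+\varsigma}\vee 3$ and $(k\vee1)\log(2p/\gamma)\le c_0n$. For all $\Delta$,
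$$\rho^{*2}\asymp_{\gamma,\varsigma}\begin{cases}\min\Big\{\dfrac{\Delta\log p}{n},\ \dfrac1{\sqrt n}+\dfrac{k\log p}{n}\Big\}&\text{if }k\le p^{1/2-\varsigma},\\[2mm] \Phi&\text{if }k\ge p^{1/2+\varsigma}.\end{cases}$$

To see this, take $\delta=\gamma/2$. In the first case, use the monotonicity of $\psi$ and the bound $\psi(x)\gtrsim_\varsigma x\log p$ for $x\le k\vee\sqrt n$.

### Previous results

The detection problem $k=0$ was treated in [8, 16, 17]. Nickl and van de Geer [15] obtained the upper bound $n^{-1/2}+k\log(p)/n$. Carpentier and Verzelen solved the sequence-model problem in [3] and the regression problem in [4].

The main result of [4] is the pair of bounds in its Theorems 1 and 2 (arXiv numbering), summarized in its Table 1. I know of no other proof of it. Theorems A and B contain it in full:

- Theorem 1 of [4] consists of (A1)–(A3), for $\gamma\le0.06$ and large $p$. Its version of (A2) assumes $p\ge c_2n^2$ and $k$ large, and has the smaller factor $\log(2\vee\sqrt p/k)$.
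- Theorem 2 of [4] gives one computationally feasible test, adaptive to $\Delta$. It achieves (B1) for $k\le p^{1/2-\varsigma}$, and (B2) with $\Phi$ replaced by $\min\{\Delta\log p,\ k/\log p\}/n\ge\Phi$. It also assumes $\log^2(p/\delta)\le cn$.

We obtain the guarantee of Theorem 2 with a simpler test, which is also adaptive and feasible. As in [4], the bounds need not match when $k=p^{1/2+o(1)}$. The separate results of [4] on unknown covariance and noise level are not considered here.

### What is new

The lower-bound proof in [4] imports detection bounds from [16, 17] and moment-matching measures from [3], then uses truncation and a case analysis in $\Delta$. The upper-bound proof uses three subsamples and five tests. It imports square-root Lasso theory and two power analyses from [3], and treats dense alternatives separately.

We use only the classical facts listed in Section 2. There are four simplifications.

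1. A single inequality, (2) below, gives both (A1) and (A2).
2. The priors for (A3) are explicit and live on exactly $k+\Delta$ coordinates. One construction covers all $\Delta$, without truncation or best polynomial approximation.
3. The normalized debiased estimator lies within Euclidean distance $O(1)$ of an exact Gaussian sequence observation, whatever the signal and the pilot (Lemma 4). This removes the third subsample, the bias corrections and the dense case.
4. A short inequality (Lemma 5) replaces both Fourier power analyses.

Theorem B also gives the sharp rate for $kp^{-o(1)}\le\Delta\le k$ when $k\ge p^{1/2+\varsigma}$. This range is listed as a gap in [4].

Several ideas are inherited. From [4] we keep the comparison with inflated noise, the replacement of one coordinate at a time, conditioning on the residual vector, and the use of residual, threshold and Fourier tests. The second-moment comparison goes back to [16, 17], and moment matching to [2, 13]. Building priors from interpolation weights is standard [18]; nearly quadratic nodes are used for a different problem in [12]. Fourier statistics for counting nonzero means are due to Jin [10]. Sample-split debiasing appears in [9, 14]. Our pilot is iterative hard thresholding [1], with its usual analysis [7].

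## 2. Classical facts

Write $P_\Pi$ for the law of the data when $\theta\sim\Pi$. For any priors $\Pi_0,\Pi_1$, Le Cam's argument shows that every test has risk at least
$$1-\mathrm{TV}(P_{\Pi_0},P_{\Pi_1})-\Pi_0(H_0^c)-\Pi_1(H_1(\rho)^c).\tag{1}$$
If this exceeds $\gamma$, then $\rho^*\ge\rho$.

We use $\mathrm{TV}\le\frac12\sqrt{\chi^2}$, Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, Euler's expansions of $\sin$, $\sinh$ and $\coth$, and the following three facts.

- **(F1)** If $g$ is a standard Gaussian vector and $f$ is 1-Lipschitz, then $P(|f(g)-Ef(g)|>t)\le2e^{-t^2/2}$ [6, Theorem 5.6].
- **(F2)** For $q\le m$, all singular values of an $m\times q$ standard Gaussian matrix lie within $\sqrt q+t$ of $\sqrt m$, with probability at least $1-2e^{-t^2/2}$ [5, Theorem II.13].
- **(F3)** If the mean of a binomial distribution is an integer, then it is a median [11].

## 3. Proof of Theorem A

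### 3.1 Sparse signals resemble extra noise: (A1) and (A2)

Let $Q_r$ be the law under which $X$ is standard Gaussian and $Y\sim N(0,(1+r^2)I_n)$ is independent of $X$. Put
$$V(K)=\tfrac12\big(e^{\psi(K)/(8n)}-1\big).$$

**Lemma 1.** Fix a set of $q\ge p/2$ coordinates. Let $1\le K\le q$ and $0<r^2\le V(K)$. There is a prior $\Pi$ on vectors supported in this set, with exactly $K$ nonzero entries, each equal to $\pm r/\sqrt K$, such that $\mathrm{TV}(P_\Pi,Q_r)\le1/10$.

*Proof.* Take $K$ disjoint blocks of $B=\lfloor q/K\rfloor\ge p/(4K)$ coordinates. Independently in each block, choose one coordinate uniformly and give it the value $\pm r/\sqrt K$ with a uniform sign. Let $\theta,\theta'$ be independent draws from this prior, and let $\tau^2=1+r^2$.

A row of $[X,\ Y/\tau]$ is standard Gaussian under $Q_r$. Under $P_\theta$ it is centered Gaussian with covariance
$$\Sigma=I+A,\qquad A=\frac1\tau\begin{pmatrix}0&\theta\\ \theta^\top&0\end{pmatrix}.$$
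Define $\Sigma',A'$ from $\theta'$ in the same way. Since $\|A\|_{\rm op},\|A'\|_{\rm op}<1$, the matrix $\Sigma^{-1}+\Sigma'^{-1}-I$ is positive definite. By Gaussian integration, the product of the two one-row likelihood ratios has $Q_r$-expectation
$$\det\big(\Sigma(\Sigma^{-1}+\Sigma'^{-1}-I)\Sigma'\big)^{-1/2}=\det(I-AA')^{-1/2}=\big(1-\langle\theta,\theta'\rangle/\tau^2\big)^{-1}.$$

Now $\langle\theta,\theta'\rangle=r^2S/K$, where $S$ is a sum of $K$ independent variables. Each equals $\pm1$ with probability $1/(2B)$ per sign, and $0$ otherwise. Let $u=\operatorname{artanh}(\langle\theta,\theta'\rangle/\tau^2)$. This variable is symmetric, and convexity of $\operatorname{artanh}$ on $[0,1)$ gives
$$2n|u|\le t|S|,\qquad t:=\frac{2n}K\operatorname{artanh}\frac{r^2}{1+r^2}=\frac nK\log(1+2r^2).$$
Since $(1-\tanh u)^{-1}=e^u\cosh u$, and $\cosh a\cosh b\le\cosh(a+b)$ when $ab\ge0$,
$$1+\chi^2(P_\Pi,Q_r)=E[\cosh(nu)\cosh^nu]\le E\cosh(2nu)\le E\cosh(tS)=\Big(1+\frac{\cosh t-1}{B}\Big)^K.$$
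The assumption on $r$ gives $e^t\le(1+\sqrt p/K)^{1/8}\le1+\sqrt p/(8K)$. Hence $\cosh t-1\le(e^t-1)^2/2\le p/(128K^2)$. Therefore $\chi^2\le e^{1/32}-1<1/25$. ∎

Fix $0\le j\le k$ and set
$$r_0^2=V(j),\qquad r_1^2=\min\{V(j+\Delta),\ V(j)+n^{-1/2}\}.$$
The number $x=(r_1^2-r_0^2)/(1+r_0^2)$ lies in $[0,n^{-1/2}]$. Thus $\mathrm{KL}(Q_{r_1},Q_{r_0})=\frac n2(x-\log(1+x))\le1/4$, and $\mathrm{TV}(Q_{r_1},Q_{r_0})<0.36$.

Reserve $k-j$ coordinates. On the remaining $p-k+j\ge p/2$ coordinates, apply Lemma 1 with $(K,r)=(j,r_0)$ and with $(K,r)=(j+\Delta,r_1)$. If $j=0$, the first prior is $\theta=0$, whose data law is exactly $Q_0$. The two mixtures are within total variation $0.56$.

In both priors, set the reserved coordinates equal to $r_1$. This adds the same known function of $X$ to $Y$, so it preserves total variation. The first prior is now supported on $H_0$. Under the second, $\|\theta\|_0=k+\Delta$ and $d(\theta)^2=\Delta r_1^2/(j+\Delta)$. By (1),
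$$\rho^{*2}\ge\frac{\Delta}{j+\Delta}\min\{V(j+\Delta),\ V(j)+n^{-1/2}\}\qquad(0\le j\le k).\tag{2}$$

For (A1), take $j=k\wedge\Delta$ and use $V(K)\ge\psi(K)/(16n)$. The right side of (2) is at least $\frac12V(\Delta)$ if $\Delta\le k$, and at least $\frac12\min\{V(\Delta),V(k)+n^{-1/2}\}$ otherwise.

For (A2), take $j=k$. This gives $\rho^{*2}\ge\frac{k\wedge\Delta}{2k}V(k)$, and we conclude with $e^x-1\ge xe^{x/2}$.

### 3.2 Explicit moment matching: (A3)

**Lemma 2.** For $b>0$ and an integer $L\ge1$, there are real weights $w_0,\dots,w_L$ with $\sum_j|w_j|\le\cosh(\pi b)$ such that
$$\sum_{j=0}^Lw_j\,f(b^2+j^2)=f(0)\qquad\text{for every polynomial $f$ of degree at most $L$.}$$

*Proof.* Take the Lagrange weights $w_j=\prod_{i\ne j}(b^2+i^2)/(i^2-j^2)$, where $0\le i\le L$. Then
$$w_0=\prod_{i=1}^L\Big(1+\frac{b^2}{i^2}\Big)\le\frac{\sinh\pi b}{\pi b}.$$
For $j\ge1$ we have $\prod_{i\ne j}|i^2-j^2|=\frac12(L-j)!\,(L+j)!\ge\frac12(L!)^2$, so $|w_j|\le2w_0b^2/(b^2+j^2)$. Therefore
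$$\sum_j|w_j|\le w_0\sum_{j\in\mathbb Z}\frac{b^2}{b^2+j^2}=w_0\,\pi b\coth\pi b\le\cosh\pi b.\qquad∎$$

Assume $\sqrt p<k\le n$, so that $4\le p\le n^2$. Set
$$N=k+\Delta,\qquad L=\lceil6\log p\rceil,\qquad b=\frac2\pi\operatorname{arsinh}\sqrt{k/\Delta},\qquad a^2=\frac1{120nL}.$$
Then $b\le\log(1+2\sqrt p)\le L$ and $L\le12\log n+1\le5n$.

**The priors.** Write $w_j=w_j^+-w_j^-$ and $W=\sum_jw_j^+$. Since $\sum_jw_j=1$,
$$W=1+\sum_jw_j^-\le\frac{1+\cosh\pi b}2=1+\sinh^2\frac{\pi b}2=\frac N\Delta .$$
Let $\omega_j$ be uniform on $\{\pm a\sqrt{b^2+j^2}\}$, and let $\delta_0$ be the point mass at $0$. Define the probability measures
$$\pi_0=\frac1W\Big(\delta_0+\sum_jw_j^-\omega_j\Big),\qquad \pi_1=\frac1W\sum_jw_j^+\omega_j .$$
By Lemma 2 and symmetry, their moments agree up to order $2L$. Both are supported in $[-M,M]$, where $M^2=2a^2L^2=L/(60n)\le1/12$.

Let $\Pi_i$ draw the first $N$ coordinates independently from $\pi_i$ and set the others to zero. Under $\Pi_1$ we always have $\|\theta\|_0=N$ and $d(\theta)^2\ge\Delta a^2b^2$. Under $\Pi_0$ the number of zeros among the first $N$ coordinates is $\mathrm{Bin}(N,1/W)$, which stochastically dominates $\mathrm{Bin}(N,\Delta/N)$. By (F3), $\Pi_0(H_0)\ge1/2$.

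**Total variation.** Pass from $\Pi_0$ to $\Pi_1$ by changing the law of one coordinate $\theta_i$ at a time. Revealing the other coordinates can only increase total variation. After their contribution is subtracted from $Y$, the informative data are $(x,\ \theta_ix+\varepsilon)$, where $x$ is the $i$-th column of $X$. So each step costs at most $\frac12E|h|$, where
$$h=\int e^{t\langle x,g\rangle-t^2\|x\|^2/2}\,\nu(dt),\qquad\nu=\pi_1-\pi_0,$$
and $x,g$ are independent $N(0,I_n)$ vectors. Integrating over $g$ gives
$$Eh^2=\iint Ee^{tt'\|x\|^2}\,\nu(dt)\,\nu(dt')=\sum_{l>2L}\frac{E\|x\|^{2l}}{l!}\Big(\int t^l\,d\nu\Big)^2 .$$
For $l>2L$, the squared moment is at most $4M^{2l}\le4e^{-2L}(eM^2)^l$. Since $2eM^2\le1/2$,
$$Eh^2\le4e^{-2L}(1-2eM^2)^{-n/2}\le4e^{-2L+2enM^2}\le4e^{-L}.$$
Hence $\mathrm{TV}(P_{\Pi_0},P_{\Pi_1})\le Ne^{-L/2}\le p^{-2}\le1/16$, and (1) is at least $7/16$. Because $\operatorname{arsinh}x\ge\log(1+x)$, we obtain $\rho^{*2}\ge\Delta a^2b^2\gtrsim\Phi$. This is (A3).

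### 3.3 The case $k\ge n$

Fix any $\rho>0$. Under both priors, draw the first $k$ coordinates from $N(0,t^2I_k)$. Set all others to zero, except that $\theta_{k+1}=\rho$ under $\Pi_1$. Let $t\to\infty$. Then $\Pi_1(H_1(\rho))\to1$.

Given $X$, the two laws of $Y$ are Gaussian with a fixed difference of means. The least eigenvalue of their common covariance tends to infinity, because the first $k$ columns of $X$ almost surely have rank $n$. By dominated convergence the total variation tends to $0$, so (1) gives $\rho^*\ge\rho$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 The test

Take two disjoint subsamples $(X',Y')$ and $(X,Y)$, each of size $m=\lfloor n/2\rfloor$. From now on $X,Y$ refer to the second subsample. Put
$$\eta=C_1\sqrt{\frac{k\log(p/\delta)}m},\qquad z=1+\sqrt{2\log(8/\delta)},\qquad\kappa=4z+\sqrt{2\log(16p/\delta)}.$$
The absolute constant $C_1\ge2$ is fixed in Lemma 3. We choose $c_0$ small enough that $\eta\le1/5$ and $z\le\sqrt m/4$.

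**Pilot.** Let $\mathsf H_k$ keep the $k$ largest entries in absolute value and set the others to zero. Starting from $\theta^0=0$, iterate
$$\theta^{t+1}=\mathsf H_k\big(\theta^t+X'^\top(Y'-X'\theta^t)/m\big).$$
Let $\hat\theta$ be the iterate after $T=\lceil\log_2(1+\|Y'\|)\rceil$ steps. It is always $k$-sparse.

**Debiasing.** Define
$$R=Y-X\hat\theta,\qquad\lambda=\frac m{\|R\|},\qquad Z=\lambda\Big(\hat\theta+\frac{X^\top R}m\Big).$$

**Fourier statistics.** These are used only when $k>\sqrt p$. Put $s=\sqrt{\log(k/\sqrt p)}$ and $J=1+\lceil\log_2k\rceil\le p$. For $1\le j\le J$, let $U_j$ be the average of $2j$ independent uniform variables on $[-s,s]$, and set
$$F_j(v)=\sum_{i=1}^p\Big(1-E\big[e^{U_j^2/2}\cos(U_jv_i)\big]\Big).$$
Since $|U_j|\le s$, the function $F_j$ is Lipschitz with constant
$$\Lambda=\sqrt p\,s\,e^{s^2/2}=s\,p^{1/4}k^{1/2}.$$

For a function $f$ on $\mathbb R^p$, write $\bar f(v)=Ef(v+g)$ with $g\sim N(0,I_p)$. From $E\cos(t(x+g_1))=e^{-t^2/2}\cos(tx)$ we get
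$$\bar F_j(v)=\sum_{i=1}^p\Big(1-\operatorname{sinc}^{2j}\frac{sv_i}{2j}\Big)\le\|v\|_0,\tag{3}$$
where $\operatorname{sinc}x=\sin(x)/x$ and $\operatorname{sinc}0=1$.

**Decision.** Reject $H_0$ if at least one of the following holds:

- **(T1)** $\|R\|>(\sqrt m+z)\sqrt{1+25\eta^2}$;
- **(T2)** $|Z|_{(k+1)}>\kappa$;
- **(T3)** $k>\sqrt p$ and $F_j(Z)>k+\Lambda\kappa$ for some $j\le J$.

The computation takes $O(T)$ matrix-vector products and sorts, and $O(p\log p)$ one-dimensional integrals.

### 4.2 Three lemmas

The pilot needs to be accurate only under the null hypothesis.

**Lemma 3.** If $\|\theta\|_0\le k$, then $\|\hat\theta-\theta\|\le5\eta$ with probability at least $1-\delta/4$.

*Proof.* The case $k=0$ is trivial. Otherwise let $A=[X',\varepsilon']$, an $m\times(p+1)$ standard Gaussian matrix, and let $\Gamma=A^\top A/m-I$. Apply (F2) to every set of at most $3k+1$ columns, with deviation parameter
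$$\sqrt{2\log\big(8(p+1)^{3k+1}/\delta\big)}\lesssim\sqrt{k\log(p/\delta)}.$$
For a large enough absolute $C_1$, a union bound shows that, with probability at least $1-\delta/4$, every principal submatrix of $\Gamma$ of order at most $3k+1$ has operator norm at most $\eta$. We work on this event.

Let $v$ be the argument of $\mathsf H_k$ at step $t$, and let $S$ be the union of the supports of $\theta,\theta^t,\theta^{t+1}$. By the definition of $\mathsf H_k$, $\|v_S-\theta^{t+1}\|\le\|v_S-\theta\|$. Also, $v-\theta$ consists of the first $p$ entries of $\Gamma\binom{\theta-\theta^t}{1}$. Therefore
$$\|\theta^{t+1}-\theta\|\le2\|v_S-\theta\|\le2\eta\big(\|\theta^t-\theta\|+1\big).$$
Iterating gives $\|\hat\theta-\theta\|\le2^{-T}\|\theta\|+4\eta$. Finally, $2^T\ge\|Y'\|=\|A\binom\theta1\|\ge\sqrt m\,\|\theta\|/2$, so $2^{-T}\|\theta\|\le2/\sqrt m\le\eta$. ∎

The next lemma reduces the problem to the sequence model. It makes no assumption on $\theta$ or on the accuracy of $\hat\theta$. Put
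$$u=\theta-\hat\theta,\qquad\tau^2=1+\|u\|^2,\qquad\chi=\|R\|/\tau,\qquad\mu=\lambda\theta .$$

**Lemma 4.** Fix any $\theta\in\mathbb R^p$ and any family of at most $2p$ functions on $\mathbb R^p$, each 1-Lipschitz. With probability at least $1-3\delta/4$,
$$|\chi-\sqrt m|\le z\qquad\text{and}\qquad|f(Z)-\bar f(\mu)|\le\kappa\quad\text{for every $f$ in the family.}$$

*Proof.* Condition on the first subsample. Then $R=Xu+\varepsilon\sim N(0,\tau^2I_m)$. The matrix $\tilde X=X-Ru^\top/\tau^2$ is jointly Gaussian with $R$ and uncorrelated with it, hence independent of it. Its rows are independent $N(0,I-uu^\top/\tau^2)$ vectors.

Take an auxiliary $\xi\sim N(0,1)$, independent of the data, and define
$$g=\frac{\tilde X^\top R}{\|R\|}+\xi\,\frac u\tau .$$
Given $R$, this vector is $N(0,I_p)$, and $\mu$ is fixed. Substituting in the definition of $Z$ gives the identity
$$Z=\mu+g+\Big(\chi-\frac m\chi-\xi\Big)\frac u\tau .\tag{4}$$

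Each of the following events fails with probability at most $\delta/4$:

- $|\chi-\sqrt m|\le z$, by (F2) with $q=1$;
- $|\xi|\le z$, by (F1);
- $|f(\mu+g)-\bar f(\mu)|\le\sqrt{2\log(16p/\delta)}$ for all $f$ in the family, by (F1) given $R$ and a union bound.

On the first event, $|\chi-m/\chi|=|\chi-\sqrt m|\,(1+\sqrt m/\chi)\le3z$. Since $\|u\|/\tau<1$, the first two events and (4) give $\|Z-\mu-g\|\le4z$. The third event and the Lipschitz property finish the proof. ∎

The last lemma is deterministic.

**Lemma 5.** For $v\in\mathbb R^p$ and $j\ge1$, put
$$y=\frac{s^2|v|_{(k+1)}^2}{12j^2},\qquad D=\frac{s^2d(v)^2}{12j^2}.$$
Then
$$D\le k(1+y)^{1-j}+(1+y)\big(\bar F_j(v)-k\big).$$

*Proof.* We have $\operatorname{sinc}^2x\le(1+x^2/3)^{-1}$. For $x^2\ge3/2$ this follows from $\sin^2x\le1$. For $x^2<3/2$, Euler's product gives $\operatorname{sinc}^2x\le e^{-x^2/3}$, which suffices.

Put $y_i=s^2|v|_{(i)}^2/(12j^2)$. By (3), $\bar F_j(v)\ge\sum_i\big(1-(1+y_i)^{-j}\big)$. For $i\le k$ the summand is at least $1-(1+y)^{-j}$. For $i>k$ it is at least $y_i/(1+y_i)\ge y_i/(1+y)$. Thus
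$$\bar F_j(v)\ge k-k(1+y)^{-j}+\frac D{1+y}.\qquad∎$$

### 4.3 The error probabilities

Apply Lemma 4 to the $p$ coordinate functions and, if $k>\sqrt p$, to the functions $F_j/\Lambda$. With probability at least $1-3\delta/4$,
$$|\chi-\sqrt m|\le z,\qquad\|Z-\mu\|_\infty\le\kappa,\qquad|F_j(Z)-\bar F_j(\mu)|\le\Lambda\kappa\quad(j\le J).\tag{5}$$

**Type I error.** Suppose $\|\theta\|_0\le k$. With probability at least $1-\delta$, both (5) and the conclusion of Lemma 3 hold. Then (T1) fails because $\|R\|=\tau\chi$ and $\tau^2\le1+25\eta^2$. Condition (T2) fails because $|\mu|_{(k+1)}=0$. Condition (T3) fails by (3).

**Type II error.** Suppose that $\|\theta\|_0\le k+\Delta$, that (5) holds, and that the test accepts. It suffices to show that $d(\theta)^2$ is then at most a constant times each of the rates in Theorem B.

Since (T1) fails,
$$\tau^2\le(1+25\eta^2)\Big(\frac{\sqrt m+z}{\sqrt m-z}\Big)^2\le1+25\eta^2+\frac{16z}{\sqrt m}.$$
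As $\hat\theta$ is $k$-sparse, this yields
$$d(\theta)^2\le\|u\|^2\lesssim_\delta\frac{k\log p}n+\frac1{\sqrt n}.$$
The failure of (T1) also gives $\|R\|\le2\sqrt m$. Hence $\lambda\ge\sqrt m/2$, and
$$d(\theta)^2\le4\,d(\mu)^2/m.\tag{6}$$
Since (T2) fails, $|\mu|_{(k+1)}\le2\kappa$, so
$$d(\mu)^2\le4\kappa^2\Delta\lesssim_\delta\Delta\log p.\tag{7}$$
Together these bounds prove the claim under (B1).

Now let $k\ge p^{1/2+\varsigma}$, and allow constants to depend on $\delta$ and $\varsigma$. Then $\varsigma\log p\le s^2\le\log p$. Apply Lemma 5 to $v=\mu$. We have $y\le s^2\kappa^2/3\lesssim\log^2p$. Since (T3) fails, $\bar F_j(\mu)-k\le2\Lambda\kappa\lesssim p^{1/4}k^{1/2}\log p$. Moreover $p^{1/4}k^{1/2}\log^3p\lesssim kp^{-\varsigma/4}$. So for every $j\le J$,
$$D=\frac{s^2d(\mu)^2}{12j^2}\lesssim k(1+y)^{1-j}+kp^{-\varsigma/4}.\tag{8}$$
We check that $d(\mu)^2\lesssim n\Phi$ in each range of $\Delta$.

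- **$\Delta\ge k$.** Taking $j=1$ in (8) gives $d(\mu)^2\lesssim k/\log p\lesssim n\Phi$, because $\log(1+x)\ge x/2$ on $[0,1]$.
- **$kp^{-\varsigma/4}\le\Delta<k$.** Take $j=1+\lceil\log_2(k/\Delta)\rceil\le J$. If $y\le1$, then $D\le\Delta y\le\Delta$. If $y>1$, then (8) gives $D\lesssim k2^{1-j}+\Delta\le2\Delta$. In both cases $d(\mu)^2\lesssim\Delta j^2/\log p\lesssim n\Phi$.
- **$\Delta<kp^{-\varsigma/4}$.** Here $\log(1+\sqrt{k/\Delta})\ge(\varsigma/8)\log p$, so (7) gives $d(\mu)^2\lesssim n\Phi$.

By (6), $d(\theta)^2\lesssim\Phi$. This proves the claim under (B2) and completes the proof of Theorem B. ∎

**Remark.** The rate stated in Theorem 2 of [4] needs only $F_1$. Indeed, (8) with $j=1$ gives $d(\mu)^2\lesssim k/\log p$ for every $\Delta$, and (7) gives the other term of the minimum. The statistics with $j\ge2$ serve only to obtain the sharper rate $\Phi$.
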